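# Equipartition and self-trapping for two rotating dipoles: An exact criterion in three dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when two identical polar rotors, coupled by the dipole-dipole interaction and free to turn in space, share their kinetic energy equally. Without an external field, and for almost every point of the eight-dimensional phase space, equipartition holds if and only if the squared axial angular momentum does not exceed a threshold fixed by three explicit first integrals. The lowest excess energy at which equipartition can fail is 2, in units of the dipolar coupling, whereas a single kick from the head-tail configuration requires 6. For two kicks in arbitrary directions we obtain the threshold in closed form. In a weak electric field the same criterion holds exactly, outside a set of initial conditions whose measure vanishes with the field. All results are analytical.

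## I. INTRODUCTION

Polar molecules held at fixed positions exchange rotational energy through the dipole-dipole interaction. An excitation may spread, or it may stay where it was created. Two classical rotors form the smallest system with both behaviors [1–3], and both reappear in chains [4].

For rotations in a common plane containing the intermolecular axis, the field-free problem separates into two pendula, and equipartition fails when both rotate [2,3]. If one dipole is kicked out of the head-tail configuration, this happens above the excess energy $\delta K_c=6$. González-Férez, Iñarrea, Salas and Schmelcher [1] studied the three-dimensional system. They found the same threshold for every direction of the kick, and they mapped the energy transfer and the chaos in an electric field numerically. Their field-free orbits, however, are all planar. The behavior on the rest of the energy shell, a question raised in Ref. [2], is therefore not determined by these results.

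Here we answer this question for almost every initial condition (Theorem 1). We then find the minimal energy for self-trapping, by which we mean unequal mean kinetic energies (Theorem 2). We also extend $\delta K_c=6$ to nonplanar kicks (Theorem 3) and show that the criterion survives in weak fields (Theorem 4).

Our starting point is that the field-free dipoles form a Neumann system on the Grassmannian of oriented planes in $\mathbb R^4$. We have not seen this identification in the literature on dipoles, but the Lax pair and the integrability of such Neumann systems are known [5–7]. Integrability alone does not decide equipartition. One must find which invariant tori are symmetric under exchange of the dipoles, show that typical orbits fill their tori, and show that asymmetric tori have unequal mean energies. These three steps are the content of this work. They use the eigenvector method and real spectral curves [6,8], Bäcklund transformations [9,10], and Picard–Lefschetz theory [11]. Knörrer [12] used singular fibers earlier to prove nondegeneracy of frequencies.

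Section II introduces the Hamiltonian and its integrals. Section III treats the field-free energy transfer, Sec. IV the weak field, and Sec. V gives the conclusions. Three lemmas on the spectral curve are proved in the Appendix.

## II. CLASSICAL HAMILTONIAN, SYMMETRIES AND FIRST INTEGRALS

### A. Classical Hamiltonian

We use the dimensionless units of Ref. [1]. The dipoles lie on the $X$-axis and point along the unit vectors $\mathbf l_i=(x_i,y_i,z_i)$. Put $\mathbf p_i=\dot{\mathbf l}_i$, $\mathbf m_i=\mathbf l_i\times\mathbf p_i$ and $K_i=|\mathbf p_i|^2/2$. The Hamiltonian is

$$H_\beta=H-\beta f(t)(z_1+z_2),\qquad H=K_1+K_2+V,\qquad V=\mathbf l_1\cdot D\,\mathbf l_2, \tag{1}$$

with $D=\mathrm{diag}(-2,1,1)$ and the ramp $f(t)=\min(t/t_1,1)$. The head-tail ground state has $H=-2$. Angular brackets denote infinite-time averages, and *equipartition* means $\langle K_1\rangle=\langle K_2\rangle$. Until Sec. IV we take $\beta=0$, so that $L=(\mathbf m_1+\mathbf m_2)\cdot\mathbf e_x$ is conserved.

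Consider the bilinear form

$$(\mathbf a,\mathbf b)\mapsto \mathbf a\cdot D\mathbf b-(\mathbf a\cdot\mathbf p_1)(\mathbf b\cdot\mathbf p_2),\qquad \mathbf a\perp\mathbf l_1,\quad \mathbf b\perp\mathbf l_2 .$$

Let $N$ be its $2\times2$ matrix in right-handed orthonormal frames $(\mathbf l_1,\mathbf a_1,\mathbf a_2)$ and $(\mathbf l_2,\mathbf b_1,\mathbf b_2)$. We define

$$F=-\det N=\mathbf m_1\cdot D\mathbf m_2-x_1x_2+2y_1y_2+2z_1z_2, \tag{2}$$

$$G=\operatorname{tr}N^TN=4K_1K_2-2\,\mathbf p_1\cdot D\mathbf p_2+V^2+4-3x_1^2-3x_2^2, \tag{3}$$

and $r_\varepsilon=\sqrt{G+2\varepsilon F}\ge0$ for $\varepsilon=\pm1$. We show below that $F$ and $G$ are conserved.

### B. Matrix form and symmetries

Regard vectors as imaginary quaternions. On quaternions $w\in\mathbb R^4$ define

$$Sw=\mathbf l_1w\,\mathbf l_2,\qquad \Omega w=\mathbf m_1w-w\,\mathbf m_2,\qquad Aw=2w+\sum_kD_{kk}\,\mathbf e_kw\,\mathbf e_k .$$

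In the basis $(1,\mathbf e_x,\mathbf e_y,\mathbf e_z)$ we have $A=\mathrm{diag}(2,6,0,0)$ and $\Omega_{zy}=L$. The matrix $S$ is a traceless symmetric involution, and $\Omega$ is antisymmetric and anticommutes with $S$. Every such pair comes from exactly two states, related by reversing both dipoles. We identify these two states until Sec. IV.

The Pfaffian of $\Omega$ measures the energy imbalance:

$$\operatorname{Pf}\Omega=|\mathbf m_1|^2-|\mathbf m_2|^2=2(K_1-K_2). \tag{4}$$

Conjugation by an orthogonal matrix $R$ that commutes with $A$ is a canonical symmetry of $H$. It preserves $L$ up to sign and multiplies $K_1-K_2$ by $\det R$. The exchange of the dipoles is $R=\mathrm{diag}(-1,1,1,1)$.

### C. First integrals

Introduce the Lax matrix and its characteristic polynomial,

$$\mathcal L(\kappa)=S+\kappa\Omega-\kappa^2A,\qquad P(s,\mu)=\det(\mu-\mathcal L(\kappa)),\qquad s=\kappa^2 .$$

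The determinant is even in $\kappa$ because $\mathcal L(\kappa)^T=\mathcal L(-\kappa)$. The matrix is real for $s>0$ and Hermitian for $s<0$.

The matrix polynomial $Z(\kappa)=(\mathcal L^2-1)/\kappa^2$ has constant term $Z=\Omega^2-SA-AS$, which commutes with $S$. Choose the frames so that $N=\mathrm{diag}(\nu_1,\nu_2)$. Quaternion multiplication gives

$$\tfrac12(Z+2H+4S)w=\sum_kD_{kk}(\mathbf l_1\times\mathbf e_k)\,w\,(\mathbf l_2\times\mathbf e_k)-\mathbf m_1w\,\mathbf m_2=\nu_1\mathbf a_2w\mathbf b_2+\nu_2\mathbf a_1w\mathbf b_1 .$$

The two maps $w\mapsto\mathbf a_jw\mathbf b_j$ are commuting traceless involutions with product $-S$. Hence the joint eigenvalues of $(S,Z)$ are

$$(\varepsilon,\ -2H-4\varepsilon\pm2r_\varepsilon),\qquad \varepsilon=\pm1. \tag{5}$$

It follows that

$$P=\big[\mu^2-1+2s(2\mu+H)\big]^2-4s^2(\mu^2+2F\mu+G-1)+12L^2s^3. \tag{6}$$

Indeed, both sides are quartics with leading part $\mu^2(\mu+2s)(\mu+6s)$. Equation (5) lists the limits of $(\mu,(\mu^2-1)/s)$ along the four roots as $s\to0$, so both sides agree through second order at $(s,\mu)=(0,\pm1)$. Their difference is therefore a multiple of $s^3$. Finally, the coefficient of $s^3$ in $\det\mathcal L$ is $2\cdot6\cdot L^2$.

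Next consider the functions

$$I_0=-\tfrac18\operatorname{tr}Z=H,\qquad I_1=-\tfrac1{16}\operatorname{tr}Z^2=-(H^2+G+4),\qquad I_2=-\tfrac1{16}\operatorname{tr}SZ^2=-(4H+2F).$$

Since $dS$ anticommutes with $S$, their differentials are $-\frac18\operatorname{tr}(Y\,dZ)$ with $Y=1,Z,SZ$, respectively.

If $dI=\frac14\operatorname{tr}(I_S\,dS-I_\Omega\,d\Omega)$ with $I_S$ symmetric and $I_\Omega$ antisymmetric, the rotor equations generated by $I$ read

$$\dot S=\tfrac12[I_\Omega,S],\qquad \dot\Omega=\tfrac12[I_\Omega,\Omega]+\tfrac12[S,I_S].$$

Here $I_\Omega=\frac12(Y\Omega+\Omega Y)$ and $I_S=\frac12(YA+AY)$. Using $[Y,S]=[Y,Z]=0$, we get $\dot S=\frac12[\Omega,SY]$ and $\dot\Omega=\frac12[SY,A]$.

Thus, for $\xi\in\mathbb R^4$, the flow of $\xi_0I_0+\xi_1I_1+\xi_2I_2+\xi_3L$ is

$$\dot{\mathcal L}=[\mathcal L,B],\qquad B=\frac{\xi_0S+\xi_1SZ+\xi_2Z}{2\kappa}-\frac{\xi_3}{2}J, \tag{7}$$

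where $Jw=\mathbf e_xw-w\mathbf e_x$. These flows preserve $P$, and the $I_k$ are rotation invariant. So $H,F,G,L$ are in involution, and Eq. (7) defines an action of $\mathbb R^4$.

### D. Invariant tori

A state is *regular* if the four integrals are independent there, and *critical* otherwise. Regular compact orbits of the action are Liouville tori. Among the values $(H,F,G,L)$ with $r_+r_-\ne0$ we distinguish two kinds.

- A value is *generic* if the complex curve $P=0$ is smooth for $s\neq0$. If $L=0$, we also require the coefficient of $s^2$ in $P$ to have distinct roots.
- A value is *nodal* if $L\ne0$ and the curve has exactly one singular point $(\kappa_0^2,\mu_0)$ with $\kappa_0\ne0$, an ordinary node with $P_{\mu\mu}\ne0$. A state with this value is *split* if $\mathcal L(\kappa_0)-\mu_0$ has a two-dimensional kernel.

**Lemma 1.** *States with generic values are regular. Critical states with nodal values are split. For almost every $(H,F,G)$, each $L\neq0$ gives a generic or nodal value.*

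Section III E exhibits states with generic values. The analytic map $(H,F,G,L)$ is therefore a submersion almost everywhere, and null sets of values correspond to null sets of states.

**Lemma 2.** *(a) On no open family of Liouville tori does the frequency vector of $H$ stay in a fixed hyperplane through the origin.*

*(b) For almost every $(H,F,G)$, the flows of $H$ and $L$ together have dense orbits on each torus with value $(H,F,G,0)$.*

By (a) and analyticity, almost every state lies on a nonresonant torus. Its time average $\langle K_1-K_2\rangle$ is then the mean over that torus $\mathcal T$, which we denote by $\Delta(\mathcal T)$. The same holds on the tori in (b), because the $K_i$ are rotation invariant.

## III. ENERGY TRANSFER PROCESSES

### A. The equipartition criterion

A *crosscut* is a path in the half-plane $s>0$ that runs from $\mu=-\infty$ to $\mu=+\infty$, with $s$ constant near each end. Write $P=12s^3(L^2-W)$, where

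$$W(s,\mu)=\frac{4s^2(\mu^2+2F\mu+G-1)-[\mu^2-1+2s(2\mu+H)]^2}{12s^3},$$

and define the threshold

$$\Lambda(H,F,G)=\inf_{\text{crosscuts }\gamma}\ \max_\gamma W. \tag{8}$$

**Theorem 1.** *Let $\beta=0$. For almost every initial condition the averages $\langle K_i\rangle$ exist, and*

$$\langle K_1\rangle=\langle K_2\rangle\iff L^2\le\Lambda(H,F,G). \tag{9}$$

We call a state, or its value, *locked* if $L^2>\Lambda$, that is, if $P>0$ on some crosscut. This is an open condition.

The criterion can be read off the real quartic curve (6). A *bridge* is a path in $\{P=0,\ s>0\}$ along which $s$ goes from $0$ to $\infty$. A value is unlocked exactly when it has a bridge.

To see this, note first that a bridge meets every crosscut. Conversely, take a rectangle $[\delta,1/\delta]\times[-M,M]$ whose interior height contains all real roots $\mu$ over this range of $s$. Either $\{P>0\}$ joins its bottom to its top, which gives a crosscut, or $\{P=0\}$ joins its vertical sides. For small $\delta$ the real roots continue as branches over $(0,\delta]$ and $[1/\delta,\infty)$, so the second case gives a bridge.

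By Sec. II D, it remains to show that $\Delta=0$ on unlocked generic tori and that $\Delta\ne0$ on almost every locked torus.

### B. The equipartition regime

Take a state on an unlocked generic torus $\mathcal T$ and a point $(\kappa^2,\mu)$ of a bridge, with $\kappa>0$. Since the curve is smooth there, the real eigenvalue $\mu$ has a one-dimensional eigenspace. Let $\Pi$ be the orthogonal projector onto it, and put

$$R=1-2\Pi,\qquad \Gamma(k)=1-\Pi+\frac{k-\kappa}{k+\kappa}\,\Pi .$$

The block $(1-\Pi)\mathcal L(k)\Pi$ vanishes at $k=\kappa$. By transposition, $\Pi\mathcal L(k)(1-\Pi)$ vanishes at $k=-\kappa$. Therefore $\Gamma\mathcal L\Gamma^{-1}$ is again a polynomial, $\tilde S+k\tilde\Omega-k^2A$. Expanding at $k=0$ and at $k=\infty$ gives

$$\tilde S=RSR,\qquad \tilde\Omega=R\Big(\Omega-\frac2\kappa[\Pi,S]\Big)R=\Omega+2\kappa[\Pi,A]. \tag{10}$$

The first expression for $\tilde\Omega$ shows that $(\tilde S,\tilde\Omega)$ is a state. The second shows that it has the same $L$. It also has the same $P$, and hence the same $H,F,G$.

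Now move along the bridge. The projector varies continuously, and it has limits at both ends because the ends are algebraic branches.

- As $\kappa\to0$, its limit commutes with $S$, so $(\tilde S,\tilde\Omega)\to(S,\Omega)$.
- As $\kappa\to\infty$, its limit commutes with $A$, so $(\tilde S,\tilde\Omega)\to(RSR,R\Omega R)$ for a reflection $R$ that commutes with $A$.

We have joined the state to its image under $R$ inside one level set. Hence the symmetry $R$ maps $\mathcal T$ to itself. It preserves the invariant measure of $\mathcal T$ and reverses $K_1-K_2$ by Eq. (4). Thus $\Delta(\mathcal T)=0$.

### C. The self-trapping regime

Fix a crosscut $\gamma$ on which $P>0$. Along it, the matrices

$$\frac{\mathcal L(\sqrt s)-\mu}{1+|\mu|}$$

form a path from $1$ to $-1$ in $GL^+(4,\mathbb R)$. There are two homotopy classes of such paths, represented by left and by right multiplication by $e^{\pi\tau\mathbf e_x}$, $0\le\tau\le1$. Label them $\chi=\pm1$.

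The sign $\chi$ is locally constant on the states for which $P>0$ on $\gamma$. Conjugation by $SO(4)$ preserves the two classes, and quaternion conjugation swaps them. So a symmetry $R$ multiplies $\chi$ by $\det R$. In particular, no locked torus is invariant under exchange.

To pass from this broken symmetry to unequal energies we need the following fact.

**Lemma 3.** *(a) If a locked value is generic with $L=0$, then $K_1\ne K_2$ at every state with that value.*

*(b) If a locked value is nodal, then $K_1\ne K_2$ at each of its split states, and $\chi\,\mathrm{sign}(K_1-K_2)$ is the same at all of them.*

Fix $(H,F,G)$ as in the last assertion of Lemma 1, and take a locked torus with $L\neq0$. Increase $\ell=L^2$ and continue the torus to a maximal analytic family $\mathcal T_\ell$, $\ell_0\le\ell<\ell_*$. The endpoint is finite because $L^2\le4(H+2)$. Since $P$ increases with $\ell$ for $s>0$, the same crosscut works up to and including $\ell_*$.

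The energy shell is compact. Along some sequence $\ell_n\to\ell_*$, the tori therefore converge in the Hausdorff sense to a connected set $\Sigma$, and their invariant probability measures converge weakly to a measure $\nu$ on $\Sigma$. Both limits are invariant under $\mathbb R^4$.

The set $\Sigma$ contains no regular compact orbit, since the Liouville–Arnold theorem would then continue the family through $\ell_*$. The regular orbits in one level set are countable in number, and a noncompact orbit carries no nonzero finite invariant measure. Hence $\nu$ is concentrated on critical states.

By Lemma 1, the limiting value is nodal and these states are split. The sign $\chi$ is constant on the connected set $\Sigma$. Lemma 3(b) then shows that $K_1-K_2$ has one strict sign at all its critical states. Consequently

$$\lim_{n\to\infty}\Delta(\mathcal T_{\ell_n})=\int(K_1-K_2)\,d\nu\neq0 .$$

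The analytic function $\ell\mapsto\Delta(\mathcal T_\ell)$ thus has isolated zeros. Liouville tori form countably many local families parametrized by $(H,F,G,L)$, so Fubini's theorem gives $\Delta\ne0$ on almost every locked torus. This proves Theorem 1. ∎

### D. The minimal energy for self-trapping

The single kick of Ref. [1] needs $H>4$ for self-trapping, and the two-pendulum criterion of Ref. [2] needs $H>2$. Nonplanar motion needs less.

**Theorem 2.** *No state with $H<0$ is locked. On every energy shell with $H>0$ the locked states form a nonempty open set. Hence the self-trapped states with $H<E$ have positive measure if and only if $E>0$.*

*Proof.* Let $H<0$. By Eq. (5), one root of $P$ is $\mu=-1+u_0s+o(s)$, with $u_0=H-2-r_-<-2$. Choose $u$ with $\max(u_0,-6)<u<-2$ and consider the line $\mu=-1+us$.

For $s<0$ all four roots are real. As $s\to0^-$, at least three lie above the line. As $s\to-\infty$, only the root $\mu\sim-6s$ does. The quadratic polynomial $P(s,-1+us)/s^2$ therefore has two negative zeros, counted with multiplicity. Its leading coefficient $u^2(u+2)(u+6)$ is negative. So $P<0$ on the half-line $s>0$, which meets every crosscut, and the state is unlocked.

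For the converse, take $\mathbf l_1=\mathbf l_2$ with $x_1^2<1/3$, take $\mathbf p_2=0$, and take any $\mathbf p_1$ with $L\ne0$. Then $F=2-3x_1^2>1$ and $G=F^2+1$, while $H=1-3x_1^2+K_1$ can have any positive value. Equation (6) becomes

$$P=h_+h_-+12L^2s^3,\qquad h_\pm=\mu^2-1+2s(2\mu+H)\pm2s(\mu+F).$$

For small $\delta>0$, the following three pieces form a crosscut with $P>0$.

1. On $s=\delta$, $\mu\le-F$, both $h_\pm$ are positive.
2. On $\mu=-F$, $\delta\le s\le1/\delta$, we have $h_+=h_-$.
3. On $s=1/\delta$, $\mu\ge-F$, the term $12L^2s^3$ dominates for $|\mu|\le F$, and both $h_\pm$ are positive for $\mu\ge F$.

Thus these states are locked. Openness and Theorem 1 give the remaining assertions. ∎

The threshold $H=0$ is an excess energy of 2 above the ground state. It is approached by two parallel dipoles tilted just beyond the magic angle, one of which receives a small sideways kick.

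### E. Kicks from the head-tail configuration

Start from $\mathbf l_1=\mathbf l_2=\mathbf e_x$. Give the dipoles kinetic energies $\delta K_1$ and $\delta K_2$, with an angle $\varphi$ between their velocities.

**Theorem 3.** *Suppose that $\delta K_1+\delta K_2>4$ and*

$$(\delta K_1-\delta K_2)^2-8(\delta K_1+\delta K_2)+8\sqrt{\delta K_1\delta K_2}\,\cos\varphi+12>0. \tag{11}$$

*Then $K_1(t)-K_2(t)$ keeps its sign and stays bounded away from zero for all time. For almost every other $(\delta K_1,\delta K_2,\varphi)$, equipartition holds.*

For $\delta K_2=0$, the left side of Eq. (11) is $(\delta K_1-2)(\delta K_1-6)$, and the conditions reduce to the known $\delta K_1>6$.

*Proof.* Here $L=0$ and $S=\mathrm{diag}(-1,-1,1,1)$. The off-diagonal block of $\Omega$ has columns $\mathbf m_1-\mathbf m_2$ and $(\mathbf m_1+\mathbf m_2)\times\mathbf e_x$. A block determinant gives $P=\det[\mu^2-1+sM(\mu)]$, with

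$$M(\mu)=\begin{pmatrix}|\mathbf m_1-\mathbf m_2|^2+2(\mu-1)&c\\ c&|\mathbf m_1+\mathbf m_2|^2+6(\mu-1)\end{pmatrix},\qquad c=2(\mathbf m_1\times\mathbf m_2)\cdot\mathbf e_x .$$

We have $\det M(1)=4(\delta K_1-\delta K_2)^2$. The trace of $M(-1)$ is $4(\delta K_1+\delta K_2-4)$, and its determinant is four times the left side of Eq. (11). So the hypotheses say that $M(-1)$ is positive definite.

Suppose that $c\ne0$ and $\det M(\pm1)\ne0$. Then the value is generic, for three reasons:

- For $s\ne0$ the curve avoids $\mu=\pm1$. In the coordinates $\mu$ and $v=(\mu^2-1)/s$ it is the smooth hyperbola $\det[v+M(\mu)]=0$.
- The matrices $M(\pm1)$ have distinct eigenvalues, so $r_\pm\ne0$.
- The polynomial $\det M(\mu)$ has distinct roots.

If $M(-1)$ is positive definite, consider the points of the curve with $s>0$. There are none with $\mu=-1$ or $\mu\ge1$. Those with $|\mu|<1$ have $s$ bounded above, and those with $\mu<-1$ have $s$ bounded away from zero. There is no bridge, so Lemma 3(a) and compactness of the level set give the first claim.

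Otherwise, the smaller eigenvalue $e(\mu)$ of $M(\mu)$ increases through zero at some $\mu_*\in(-1,1)$. Then $s=(1-\mu^2)/e(\mu)$, $\mu_*<\mu<1$, is a bridge, and $\Delta=0$ by Sec. III B. The integrals are

$$H=\delta K_1+\delta K_2-2,\qquad F=2\sqrt{\delta K_1\delta K_2}\cos\varphi-1,\qquad G=4\,\delta K_1\delta K_2-2F.$$

This map is a local diffeomorphism almost everywhere, so Lemma 2(b) gives the second claim.

It remains to prove the first claim for $c=0$. The motion is then planar. The sum and difference $\theta_\pm$ of the two angles are pendula with energies $\frac14\dot\theta_+^2-\frac32\cos\theta_+$ and $\frac14\dot\theta_-^2-\frac12\cos\theta_-$, as in Ref. [2]. Positivity of $M(-1)$ says that both rotate, and $K_1-K_2=\dot\theta_+\dot\theta_-/2$. ∎

## IV. REGULAR DYNAMICS IN A WEAK FIELD

The electric field destroys the conservation of $F$, $G$ and $L$. Nevertheless, their initial values still decide the outcome for most states when the field is weak.

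**Theorem 4.** *Fix $E$, $t_1$ and $\eta>0$. There is $\beta_0>0$ with the following property. For each $0<\beta<\beta_0$, all initial conditions with $H\le E$, except for a set of measure less than $\eta$, give quasiperiodic motion for $t\ge t_1$ and satisfy Eq. (9), with the integrals evaluated at $t=0$.*

We use the KAM theorem under Rüssmann's condition [13,14] in the following form. Let an integrable Hamiltonian be analytic near a closed ball of actions, and suppose that its frequency vectors do not lie in one hyperplane through the origin. Then every sufficiently small analytic perturbation has full-dimensional invariant tori with nonresonant linear flow. As the perturbation tends to zero, the measure of their complement tends to zero, and their linearizing parametrizations approach unperturbed ones uniformly.

*Proof.* We now distinguish a state from the one with both dipoles reversed. Consider an unlocked generic torus with $L\ne0$. For large $s$, two roots $\mu\sim\pm iL\kappa$ are not real. The reflection obtained in Sec. III B is therefore along $1$ or along $\mathbf e_x$. It is the exchange, possibly composed with the rotation by $\pi$ about the $X$-axis.

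That rotation preserves every torus. Its product with the reversal of both dipoles is the reflection $x_i\to-x_i$. So the torus is invariant under one of two involutions: the exchange, or the exchange combined with $x_i\to-x_i$.

Both involutions preserve $H_\beta$, $H$, $F$, $G$ and $L$, and both swap $K_1$ and $K_2$. The relevant one commutes with the $\mathbb R^4$-action. It therefore acts on this torus and its neighbors as a fixed half-period translation. These neighbors are unlocked too, since the involution would reverse $\chi$.

We can thus cover $\{H\le E\}$, up to measure $\eta/2$, by finitely many action-angle domains of two types. Lemma 2(a) supplies Rüssmann's condition in each.

In the first type, all tori are locked and $|\Delta|$ is bounded below. For small $\beta$ the mean of $K_1-K_2$ on the KAM tori is still nonzero.

In the second type, all tori are unlocked and share one of the involutions. The quotient by this involution is again an action-angle domain, and we apply the KAM theorem there. Each resulting torus is homotopic to an unperturbed one, so its preimage is a single torus with nonresonant flow. The involution preserves the unique invariant measure of that torus. Hence $\langle K_1\rangle=\langle K_2\rangle$ exactly.

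Finally, the evolution from $t=0$ to $t=t_1$ preserves volume and differs from the field-free evolution by $O(\beta)$. For small $\beta$, all initial conditions in these domains, apart from a set of measure less than $\eta/2$, therefore arrive on KAM tori of their own domain. ∎

This does not conflict with the chaos reported in Ref. [1] at $\beta=0.1$. Single kicks from the head-tail configuration have $r_+=0$, so they belong to a nongeneric set of measure zero.

## V. CONCLUSIONS

We have decided the equipartition of two field-free identical dipoles for almost every three-dimensional initial condition. The mean kinetic energies are equal precisely when the real quartic curve (6) connects $s=0$ to $s=\infty$. Otherwise a conserved topological sign distinguishes the two dipoles. The known threshold $\delta K_c=6$ is a special case of the surface (11), and self-trapping first becomes possible at one third of that excess energy. The criterion also governs most initial conditions in a weak field.

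Our arguments do not cover intermediate or strong fields, nor rotors with different moments of inertia. It would be interesting to know whether the sign $\chi$ has a counterpart for localized excitations in chains of three-dimensional dipoles.

## APPENDIX: THE SPECTRAL CURVE

### 1. Curves and differentials

For a generic or nodal value, the projective quartic $P=0$ has ordinary nodes at $(0,\pm1)$. It has a third node in the nodal case, and a third node at infinity when $L=0$. The three nodes are not collinear, so the quartic is irreducible. Its normalization $C_0$ has genus 1 for generic values with $L\ne0$, and genus 0 otherwise.

On $C_0$ the function $s$ has four simple zeros. It has four simple poles if $L=0$, and two simple poles and one double pole if $L\neq0$. The double cover $C$ defined by $\kappa^2=s$ is therefore connected, with the following genus.

| Value | Genus of $C_0$ | Genus $g$ of $C$ |
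|---|---|---|
| generic, $L\ne0$ | 1 | 4 |
| generic, $L=0$ | 0 | 3 |
| nodal | 0 | 2 |

Let $\sigma$ be the involution $\kappa\to-\kappa$. Let $O_1,\dots,O_4$ be the points over $\kappa=0$, labeled as in Eq. (5). For $L\ne0$, let $\infty_\pm$ be the points where $\mu\sim\pm iL\kappa$.

The eigenvector of $\mathcal L$ defines a holomorphic map $\psi:C\to\mathbb P^3$. Its components are sections of a line bundle $\mathcal E$. By irreducibility the matrices $\mathcal L(\kappa)$ have no common proper invariant subspace, so the four components are linearly independent.

Define the $\sigma$-odd differentials

$$(\omega_0,\omega_1,\omega_2,\omega_3)=\big(\mu^2-1,\ s(\mu+1),\ s(\mu-1),\ s^2\big)\frac{d\kappa}{P_\mu}.$$

At infinity, $P_\mu$ is of order $s^3$ on the branches $\mu\sim-2s$ and $\mu\sim-6s$. On the other two, $P_\mu\sim24s^2\mu$ if $L\ne0$, and $P_\mu$ is of order $s^2$ if $L=0$. At $O_j$ we have $P_\mu\sim\pm8\varepsilon r_\varepsilon s$. Thus $\omega_3$ vanishes there, and

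$$\frac{(\omega_0,\omega_1,\omega_2)}{d\kappa}(O_j)=\Big(\frac\varepsilon4,0,0\Big)\pm\frac{(-2H-4\varepsilon,\ \varepsilon+1,\ \varepsilon-1)}{8\varepsilon r_\varepsilon}. \tag{A1}$$

The three vectors of values in Eq. (A1) span the hyperplane of vectors in $\mathbb R^4$ with zero sum.

For generic values, $\omega_0,\omega_1,\omega_2$ are therefore a basis of the odd holomorphic differentials. For nodal values they have at most simple poles at the nodes, with opposite residues on the two branches. For generic values with $L\ne0$, the only poles of $\omega_3$ are simple poles at $\infty_\pm$, with residues $\mp1/(24iL)$.

### 2. Proof of Lemma 1

Suppose that the vector field (7) vanishes at a state. Then $B$ commutes with $\mathcal L$, so $B\psi=b\psi$ for a meromorphic function $b$ on $C$. Its only polar parts are $c_j/\kappa$ at the $O_j$, where the $c_j$ are the eigenvalues of $\frac12(\xi_0S+\xi_1SZ+\xi_2Z)$.

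Assume that the value is generic, or that it is nodal and the state is not split. In the second case, $\psi$ and hence $b$ agree on the two branches at each node. In both cases the residue theorem for $b\,\omega_k$ gives

$$\sum_jc_j\frac{\omega_k}{d\kappa}(O_j)=0,\qquad k=0,1,2.$$

By Eq. (A1) all $c_j$ are equal. By Eq. (5) the matrices $1,S,Z,SZ$ are independent, so $\xi_0=\xi_1=\xi_2=0$. Irreducibility prevents $J$ from commuting with $\mathcal L$, so $\xi_3=0$. The state is regular.

For the last assertion, fix $H$. Singular points with $s\neq0$ are critical points of $W$ with critical value $L^2$. The parameters $F,G$ enter $W$ through $(2F\mu+G)/(3s)$, an arbitrary linear function of the coordinates $(\mu/s,1/s)$. Off a proper algebraic set of $(F,G)$, the following hold.

- All critical points are nondegenerate, by Sard's theorem.
- None lies on the curve $P_{\mu\mu}=0$, which does not depend on $F,G,L$.
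- Their critical values are distinct, because the gradient of a critical value with respect to $(F,G)$ determines the critical point.

We also exclude $G=\pm2F$. Every $L\neq0$ then gives a generic or nodal value. ∎

### 3. Motion of the eigenvector bundle

We recall the standard linearization argument [6,8], which applies on the normalized curve. The matrix

$$Q=\frac{\xi_0\mathcal L+\xi_1\mathcal LZ(\kappa)+\xi_2Z(\kappa)}{2\kappa}$$

commutes with $\mathcal L$, and $Q-B$ is holomorphic at $\kappa=0$.

Let $\dot\Phi=-B\Phi$ with $\Phi(0)=1$. Then $\Phi$ conjugates the initial Lax matrix to the evolved one. It is holomorphic and invertible for $\kappa\ne0$, including infinity. The matrix $\Phi\exp(tQ|_{t=0})$ solves $\dot\Psi=(Q-B)\Psi$, so it is holomorphic and invertible at $\kappa=0$.

Hence the flow multiplies $\mathcal E$ by the line bundle with transition functions $e^{\pm tc_j/\kappa}$ at the $O_j$. Up to an overall sign, $\mathcal E$ moves on the Jacobian with the constant velocity

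$$\rho(\xi):\ \omega\mapsto\sum_jc_j\frac{\omega}{d\kappa}(O_j). \tag{A2}$$

For generic values, the kernel of $\rho$ is the direction of $L$, by the preceding subsection.

For generic values with $L\ne0$ we can also record the rotation. The lines $\psi(\infty_\pm)$ are the fixed eigenlines of $J$ with eigenvalues $\pm2i$, and $\Phi|_{\kappa=\infty}=e^{t\xi_3J/2}$. Identifying these two lines places $\mathcal E$ in a translate of the generalized Jacobian. This is the dual of the space of differentials with at most simple poles at $\infty_\pm$, modulo $H_1(C^\circ,\mathbb Z)$, where $C^\circ=C\setminus\{\infty_\pm\}$. Equation (A2) acquires the term $\pm2i\xi_3\operatorname{Res}_{\infty_+}\omega$, and $\rho$ becomes injective. For $L=0$ we put $C^\circ=C$.

For a generic torus, this has two consequences.

(i) The map $\rho$ sends periods of the $\mathbb R^4$-action to integer cycles in $C^\circ$. These cycles are $\sigma$-odd, because even differentials vanish at the $O_j$. Their integrals of $\omega_0,\omega_1,\omega_2$ are real, so their classes in $C$ are fixed by complex conjugation. Conjugation reverses orientation, so any two of them have intersection number zero.

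(ii) The flow of $H$ has $c_j=\varepsilon/2$. By Eq. (A1), its velocity is nonzero and annihilates $\omega_1$ and $\omega_2$. When $L\ne0$ it also annihilates $\omega_3$.

### 4. Proof of Lemma 2

*Part (a).* Suppose that the frequencies lie in a fixed hyperplane on an open family. We may take its values generic with $L\ne0$. Let $\mathcal V$ be the odd part of $H_1(C^\circ,\mathbb R)$. It has dimension 7, and the radical of its intersection form is spanned by a loop $\delta_0$ around $\infty_+$.

By (i) and (ii), there are independent, locally constant classes $a_1,a_2,a_3\in\mathcal V$ with zero mutual intersections and

$$\det\Big(\oint_{a_i}\omega_k\Big)_{i,k=1,2,3}\equiv0. \tag{A3}$$

This identity continues analytically along every path in the connected set of complex generic parameters $(H,F,G,\ell=L^2)$ with $\ell\neq0$. We continue it to a neighborhood of the curves

$$P^*_\ell=(\mu+1+2s)(\mu-1+6s)(\mu^2-1+\ell s),\qquad0<\ell<12. \tag{A4}$$

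These are the polynomials (6) with $H=1+\ell/4$, $F=2-\ell/2$ and $G=H^2+4-\ell$. They have $r_+r_-\ne0$ and three extra nodes,

$$(s_j,\mu_j)=\Big(\frac12,-2\Big),\qquad\Big(-1-\frac\ell4,\ 1+\frac\ell2\Big),\qquad\Big(\frac{12-\ell}{36},\ -1+\frac\ell6\Big).$$

The matrix with rows $((\mu_j^2-1)/s_j,\ \mu_j,\ 1)$ has determinant $(6+\ell)(2+\ell/3)\ne0$. By Eq. (6), variations of $H,F,G$ therefore smooth the three nodes independently.

Each node lifts to two nodes at $\kappa=\pm\kappa_j$, where $\kappa_j^2=s_j$. Let $\delta_j\in\mathcal V$ be the difference between one vanishing cycle and its image under $\sigma$. The Picard–Lefschetz formula [11] gives the local monodromies

$$a\mapsto a\pm\tfrac12(a\cdot\delta_j)\,\delta_j .$$

In the limit (A4), the periods of $(\omega_0,\dots,\omega_3)$ become residues. Up to nonzero constant factors they are

$$\delta_0:\ \ \frac{(0,0,0,1)}{\sqrt\ell},\qquad\delta_j:\ \ \frac{q_j}{\kappa_j}\Big(\frac{\mu_j^2-1}{s_j},\ \mu_j+1,\ \mu_j-1,\ s_j\Big). \tag{A5}$$

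For $\delta_1,\delta_2,\delta_3$ the constant factor is $2\pi i$, and the $q_j\in\mathbb Q(\ell)$ are finite and nonzero for $0\le\ell<12$. This follows by computing each residue along a linear factor of $P_\ell^*$. In particular, $\delta_0,\dots,\delta_3$ are independent. They have zero mutual intersections, so they span the orthogonal complement of $\delta_1,\delta_2,\delta_3$.

Suppose that some $a_i$ intersects $\delta_j$ nontrivially. Change basis so that only $a_1$ does. Apply the monodromy to Eq. (A3) and subtract Eq. (A3). This gives the same identity for $\delta_j,a_2,a_3$. The new triple has zero mutual intersections. It is independent because $a_1$ intersects only its first member.

Doing this for $j=1,2,3$ in turn, we obtain Eq. (A3) for three independent constant combinations of $\delta_0,\dots,\delta_3$. The four $3\times3$ minors of the last three columns of Eq. (A5) thus satisfy a nontrivial linear relation with coefficients independent of $\ell$.

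The $\mu_j$ are distinct and the three nodes are not collinear. After multiplication by $\sqrt\ell\,\kappa_1\kappa_2\kappa_3$, the minors are therefore nonzero multiples, over $\mathbb C(\ell)$, of

$$\sqrt\ell,\qquad1,\qquad\sqrt{4+\ell},\qquad\sqrt{12-\ell}.$$

These functions are linearly independent over $\mathbb C(\ell)$, since their finite branch points differ. This contradiction proves (a).

*Part (b).* Almost every value with $L=0$ is generic. If density fails on such a torus, the generator of $H$ lies in a hyperplane that is spanned by periods and contains the generator of $L$. By (i) and (ii), there are independent integer cycles $a_1,a_2$ with $a_1\cdot a_2=0$ and

$$\det\Big(\oint_{a_i}\omega_k\Big)_{i,k=1,2}=0 .$$

There are countably many such pairs. It suffices to show that no pair makes this determinant vanish identically in $(H,F,G)$.

Repeat the argument above at $\ell=0$, omitting $\delta_0$ and $\omega_3$. Now $\mathcal V$ has dimension 6, and all coefficients remain rational. We obtain a nontrivial rational relation among the $2\times2$ minors of the two middle columns of Eq. (A5). After removal of a common factor, these minors are nonzero rational multiples of $\kappa_1=1/\sqrt2$, $\kappa_2=i$ and $\kappa_3=1/\sqrt3$. These numbers are independent over $\mathbb Q$. ∎

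### 5. Proof of Lemma 3

In both cases $C_0$ is rational. In case (b) we consider only split states.

*The degree of $\mathcal E$.* Since $\mathcal L(\kappa)^T=\mathcal L(-\kappa)$, the spectral projector is

$$\Theta=\frac{\operatorname{adj}(\mu-\mathcal L)}{P_\mu}=\frac{\psi\,(\psi\circ\sigma)^T}{\psi\cdot(\psi\circ\sigma)}.$$

At a smooth point of the curve with $\kappa\neq0,\infty$, the adjugate is nonzero. So $\Theta\,d\kappa$ is regular and nonzero there. At a split node, $\kappa$ is a local coordinate on each branch, $P_\mu$ has a simple zero and the adjugate vanishes. So $\Theta$ is regular there, with trace 1. Over $\kappa=0$ and $\kappa=\infty$ it is regular too, because it is an orthogonal projector for imaginary $\kappa$.

Thus $\psi\cdot(\psi\circ\sigma)$ and $d\kappa$ have the same zeros. The differential $d\kappa$ has four double poles and hence $2g+6$ zeros. Therefore

$$\deg\mathcal E=g+3. \tag{A6}$$

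*The real ovals.* The $2g+2$ simple zeros and poles of $s$ lie on the real circle of $C_0$, because the roots are real for $s<0$. Near the double pole, if there is one, $s$ is negative on this circle. Hence $s>0$ on $g+1$ arcs, and these lift to the $g+1$ real ovals of $C$.

The value is locked, so no arc joins $s=0$ to $s=\infty$. Each arc returns to the value of $s$ at which it started, and $d\kappa$ changes sign an odd number of times along it. So does $\psi\cdot(\psi\circ\sigma)$.

Continuous real unit representatives of $\psi$ and $\psi\circ\sigma$ that agree at the start of an arc are therefore opposite at its end. In other words, the real eigenvector changes sign around each oval. For every real $a\ne0$, the section $a\cdot\psi$ has an odd number of zeros on each oval, counted with multiplicity.

*Unequal kinetic energies.* Suppose that $K_1=K_2$. By Eq. (4), $\Omega$ has a kernel, and this kernel is invariant under $S$. Choose a real $a\ne0$ with $\Omega a=0$ and $Sa=\varepsilon a$. The eigenvalue equation gives

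$$(\varepsilon-\mu)\,a\cdot\psi=\kappa^2\,a\cdot A\psi .$$

So $a\cdot\psi$ vanishes at least twice at each of the two points over $(0,-\varepsilon)$. Removing these four zeros leaves an odd number on every oval. The nonzero section $a\cdot\psi$ then has at least $4+(g+1)$ zeros, contrary to Eq. (A6). This proves (a) and the first part of (b).

*The sign in the nodal case.* Now $g=2$ and $\deg\mathcal E=5$. The divisor of $a\cdot\psi$ consists of one point on each of the three ovals and a further pair. This pair is either complex conjugate or lies on one oval. Such divisors form a connected family. The bundles of all split states with the given value therefore lie in one coset of the identity component of the real Jacobian.

The flows preserve splitting and act transitively on this coset. To see the latter, note that the $c_j$ in Eq. (A2) are arbitrary modulo constants, and constants contribute zero by the residue theorem. A nonzero holomorphic differential in genus 2 cannot vanish at all four $O_j$. So the velocities span the real tangent space.

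Given two split states, we can thus move one along the flows until their bundles agree. This changes neither $\chi$ nor the sign of the nonvanishing function $K_1-K_2$.

By Riemann–Roch, $h^0(\mathcal E)=4$. The components of both eigenvector maps are therefore bases of the same space, and the Lax matrices satisfy $\mathcal L'=R\mathcal LR^{-1}$ for a constant $R$. Complex conjugation and transposition show that $\bar R^{-1}R$ and $R^TR$ commute with every $\mathcal L(\kappa)$. By irreducibility they are scalars, so $R$ can be rescaled to a real orthogonal matrix. It commutes with $A$.

This symmetry multiplies both $\chi$ and $K_1-K_2$ by $\det R$. Hence $\chi\,\mathrm{sign}(K_1-K_2)$ is the same for the two states. ∎
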